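\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Sz}{Sz}
\DeclareMathOperator{\supp}{supp}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}
\title{The Szlenk index of isomorphic preduals of $\ell^{1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be an infinite dimensional Banach space with separable dual and let
$\lambda>1$. We embed $X$ into an $\cL_{\infty,\lambda}$-space $Y$, with dual
isomorphic to $\ell^{1}$, in such a way that $Y$ has the same Szlenk index as
$X$ and $Y/X$ is somewhat reflexive. It follows that, for a countable ordinal
$\alpha\geq1$, there is a separable $\cL_{\infty}$-space of Szlenk index
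$\omega^{\alpha}$ containing no copy of $c_{0}$ if and only if
$\alpha\neq\omega^{\xi}$ for every limit ordinal $\xi$. This settles the exact
form of a question of Alspach.
\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a real Banach space and let $K$ be a weak$^{*}$ compact subset of
$X^{*}$. For $\varepsilon>0$, let $s_{\varepsilon}(K)$ be the set of points of
$K$ all of whose relative weak$^{*}$ neighborhoods have norm diameter at least
$\varepsilon$. Iterate this operation, taking intersections at limit ordinals,
to obtain the sets $s_{\varepsilon}^{\beta}(K)$. The least $\beta$ for which
$s_{\varepsilon}^{\beta}(B_{X^{*}})=\emptyset$ is denoted by
$\Sz(X,\varepsilon)$, and the \emph{Szlenk index} of $X$ is
$\Sz(X)=\sup_{\varepsilon>0}\Sz(X,\varepsilon)$. It is an isomorphic invariant
which does not increase on passing to a subspace. If $X$ is infinite
dimensional and $X^{*}$ is separable, then $\Sz(X)=\omega^{\alpha}$ with
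$1\leq\alpha<\omega_{1}$ (see \cite{L}). A separable space is an
\emph{$\cL_{\infty,\lambda}$-space} if it is the closure of an increasing union
of subspaces, each $\lambda$-isomorphic to some $\ell^{\infty}(n)$. It is an
\emph{$\cL_{\infty}$-space} if this holds for some $\lambda$. A space is
\emph{somewhat reflexive} if each of its infinite dimensional closed subspaces
contains an infinite dimensional reflexive subspace. Our purpose is to show
that every infinite dimensional space $X$ with separable dual embeds into an
$\cL_{\infty}$-space $Y$ such that
\[
Y^{*}\text{ is isomorphic to }\ell^{1},\qquad \Sz(Y)=\Sz(X),
\]
and $Y/X$ is somewhat reflexive (Theorem \ref{main}). From this we determine
the countable ordinals that occur as Szlenk indices of separable
$\cL_{\infty}$-spaces, and show that each of them is attained by a space not
containing $c_{0}$ (Corollary \ref{values}).

The first $\cL_{\infty}$-spaces without $c_{0}$ are due to Bourgain and Delbaen
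\cite{BD}. Alspach proved that their examples with separable dual have Szlenk
index $\omega$, and asked for examples at the higher levels of the index
\cite[Question 5.1]{A}. Freeman, Odell and Schlumprecht \cite{FOS} embedded
every space with separable dual into an isomorphic predual of $\ell^{1}$, and
every separable reflexive space into a somewhat reflexive one. They thereby
answered Alspach's question in the sense that the index can be arbitrarily
large, but their theorems do not determine which values it takes. The spaces
$C(K)$, $K$ countable, contain $c_{0}$ and yield only the indices
$\omega^{\alpha+1}$ \cite{Sa}. In another direction, Schlumprecht \cite{Sc}
sharpened a theorem of Zippin \cite{Z2} by embedding every space with separable
dual into a space with a shrinking basis and the same Szlenk index. Theorem
\ref{main}, whose proof uses this result, shows that the $\cL_{\infty}$
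structure can also be had with no increase in the index.

In \S2, we lift a norming set of functionals to $\ell^{1}$ by cutting each
functional greedily into small pieces and repeating the procedure on the
rescaled pieces. This is a version of the $c$-decompositions of \cite{FOS}.
Estimating the levels of the procedure one at a time would lead to powers of
$\Sz(X,\varepsilon)$, and these may exceed $\Sz(X)$. The main new point,
Proposition \ref{key}, is that any finite number of levels can be controlled at
once by the original functional. In \S3, the space is built by the method of
\cite{BD}, in the formulation of Argyros and Haydon \cite{AH}. As in
\cite{FOS}, we add functionals that are small on $X$; ours are assembled from a
bounded number of pieces. The index is computed in \S4 by comparing block
sequences with the unit vectors in a seminorm given by a compact family of
sets, up to a small multiple of the $\ell^{1}$-norm. Leung and Tang \cite{LT}
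used estimates of this kind to bound the $\ell^{1}$-index of mixed Tsirelson
spaces. The quotient is studied in \S5, and the conclusions are drawn in \S6.

We identify subsets of $\N$ with points of $2^{\N}$. A family $\cF$ of finite
subsets of $\N$ is \emph{hereditary} if it contains all subsets of its members.
If $\cF$ is hereditary and compact, then so are its Cantor--Bendixson
derivatives $\cF^{(\beta)}$, and $F\in\cF^{(\beta+1)}$ exactly when
$F\cup\{n\}\in\cF^{(\beta)}$ for infinitely many $n$. Given
$1\leq\alpha<\omega_{1}$, call such a family \emph{$\alpha$-small} if
$\cF^{(\beta)}=\emptyset$ for some $\beta<\omega^{\alpha}$. Finite unions and
hereditary subfamilies of $\alpha$-small families are $\alpha$-small. With
$(e_{n})$ denoting the unit vectors of $c_{00}$, put
$\|\sum a_{n}e_{n}\|_{\cF}=\sup_{F\in\cF}\sum_{n\in F}|a_{n}|$.

All intervals below are intervals of integers. If $Z$ has a finite dimensional
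decomposition (FDD), then $P_{E}$ is the natural projection associated with an
interval $E$, and supports are taken with respect to the FDD. A sequence
$(z_{j})_{j=1}^{r}$ is \emph{adapted} to $n_{1}<\dots<n_{r+1}$ if
$z_{j}\in B_{Z}$ and $\supp z_{j}\subseteq[n_{j},n_{j+1})$ for all $j$. For a
finite interval $E$, the function
\[
\nu(z^{*},E)=\max\{|z^{*}(z)|:z\in B_{Z},\ \supp z\subseteq E\}
\]
is weak$^{*}$ continuous in $z^{*}$. Given $\delta>0$, we say that
$z^{*}\in B_{Z^{*}}$ is a \emph{witness} for $\{n_{1}<\dots<n_{r}\}$ if
$\nu(z^{*},[n_{j},n_{j+1}))\geq\delta$ for $1\leq j<r$. Let $\cG_{\delta}(Z)$
be the family of finite sets that have a witness. It is hereditary and contains
the singletons. It fails to be compact exactly when it contains all finite
subsets of some infinite set $\{n_{1}<n_{2}<\dots\}$. By weak$^{*}$
compactness, this means that a single $z^{*}\in B_{Z^{*}}$ satisfies
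$\nu(z^{*},[n_{j},n_{j+1}))\geq\delta$ for all $j$. Hence the FDD is shrinking
if and only if every $\cG_{\delta}(Z)$ is compact.

The following criterion is a variant of the descriptions of the Szlenk index in
\cite{AJO} and \cite{OSZ}. Its proof uses a consequence of Samuel's computation
\cite{Sa}: if $K$ is a countable compact space and $K^{(\beta)}=\emptyset$ for
some $\beta<\omega^{\alpha}$, then $\Sz(C(K))\leq\omega^{\alpha}$.

\begin{proposition}\label{criterion}
Let $Z$ have an FDD and let $1\leq\alpha<\omega_{1}$. The following are
equivalent.
\begin{enumerate}
\item[(a)] The FDD is shrinking and $\Sz(Z)\leq\omega^{\alpha}$.
\item[(b)] $\cG_{\delta}(Z)$ is $\alpha$-small for every $\delta>0$.
\item[(c)] For every $\varepsilon>0$, there are an $\alpha$-small family $\cF$
and $1\leq C<\infty$ such that
\begin{equation}\label{est}
\Bigl\|\sum_{j=1}^{r}a_{j}z_{j}\Bigr\|\leq\varepsilon\sum_{j=1}^{r}|a_{j}|
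+C\Bigl\|\sum_{j=1}^{r}a_{j}e_{n_{j}}\Bigr\|_{\cF}
\end{equation}
for all scalars $(a_{j})$, whenever $(z_{j})_{j=1}^{r}$ is adapted to
$n_{1}<\dots<n_{r+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $B=B_{Z^{*}}$ and $\cG_{\delta}=\cG_{\delta}(Z)$.

(a)$\Rightarrow$(b). We show by induction on $\beta$ that each
$F\in\cG_{\delta}^{(2\cdot\beta)}$ has a witness in $s_{\delta}^{\beta}(B)$.
The case $\beta=0$ is the definition. The limit case holds because the
witnesses for $F$ form a weak$^{*}$ compact set. Let
$F\in\cG_{\delta}^{(2\cdot\beta+2)}$. There are integers $m_{i}<m_{i}'$ beyond
$F$, with $m_{i}\to\infty$, such that
$F\cup\{m_{i},m_{i}'\}\in\cG_{\delta}^{(2\cdot\beta)}$. Choose witnesses
$z_{i}^{*}\in s_{\delta}^{\beta}(B)$ for these sets. We may assume that they
converge weak$^{*}$ to some $z^{*}\in s_{\delta}^{\beta}(B)$, which is then a
witness for $F$. Since the FDD is shrinking, $\nu(z^{*},[m_{i},m_{i}'))\to0$.
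Thus $\liminf\|z_{i}^{*}-z^{*}\|\geq\delta$, and
$z^{*}\in s_{\delta}^{\beta+1}(B)$. This completes the induction. By
compactness, $\beta=\Sz(Z,\delta)$ is not a limit ordinal. Hence
$\beta<\omega^{\alpha}$, so that $2\cdot\beta<\omega^{\alpha}$, and
$\cG_{\delta}^{(2\cdot\beta)}=\emptyset$.

(b)$\Rightarrow$(a). We have already seen that the FDD is shrinking. Given
$\varepsilon>0$, let $\delta=\varepsilon/(6b)$, where $b=\sup_{E}\|P_{E}\|$.
Call a witness \emph{strict} if the inequalities defining it are strict. We
claim that a nonempty set $F$ with a strict witness $z^{*}$ in
$s_{\varepsilon}^{\beta}(B)$ belongs to $\cG_{\delta}^{(\beta)}$. Only the
successor step requires proof. Let $z^{*}\in s_{\varepsilon}^{\beta+1}(B)$.
There are $z_{i}^{*}\in s_{\varepsilon}^{\beta}(B)$ converging weak$^{*}$ to
$z^{*}$ with $\|z_{i}^{*}-z^{*}\|>\varepsilon/3$. Choose $m\geq\max F$ so that
$\|P_{[m,\infty)}^{*}z^{*}\|<\varepsilon/12$. Then fix $i$ so large that
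$z_{i}^{*}$ is a strict witness for $F$ and
$\|P_{[1,m)}^{*}(z_{i}^{*}-z^{*})\|<\varepsilon/12$. We obtain
$\|P_{[m,\infty)}^{*}z_{i}^{*}\|>\varepsilon/6$, and hence
$\nu(z_{i}^{*},[\max F,n))>\delta$ for all large $n$. For these $n$, the
inductive hypothesis gives $F\cup\{n\}\in\cG_{\delta}^{(\beta)}$. Therefore
$F\in\cG_{\delta}^{(\beta+1)}$. Applying the claim to $F=\{1\}$, we see that
$s_{\varepsilon}^{\beta}(B)$ is empty whenever $\cG_{\delta}^{(\beta)}$ is.

(b)$\Rightarrow$(c). If $z^{*}\in B$, then
$\{n_{j}:|z^{*}(z_{j})|\geq\varepsilon\}\in\cG_{\varepsilon}$. So (\ref{est})
holds with $\cF=\cG_{\varepsilon}$ and $C=1$.

(c)$\Rightarrow$(b). Given $\delta$, take $\cF$ and $C$ corresponding to
$\varepsilon=\delta/2$. We may enlarge $\cF$ to contain the singletons. Let $U$
be the completion of $(c_{00},\|\cdot\|_{\cF})$. Sending $\sum a_{n}e_{n}$ to
the function $F\mapsto\sum_{n\in F}a_{n}$ embeds $U$ isomorphically into
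$C(\cF)$. Thus $\Sz(U)\leq\omega^{\alpha}$ and $U^{*}$ is separable. In
particular, the unconditional basis $(e_{n})$ of $U$ is shrinking. If
$F=\{n_{1}<\dots<n_{r+1}\}\in\cG_{\delta}$, choose a witness $z^{*}$ and an
adapted sequence with $z^{*}(z_{j})\geq\delta$ for all $j$. By (\ref{est}),
every convex combination of $e_{n_{1}},\dots,e_{n_{r}}$ has norm at least
$\delta/(2C)$ in $U$. The separation theorem now gives
$F\in\cG_{\delta/(2C)}(U)$. The latter family is $\alpha$-small by the
implication (a)$\Rightarrow$(b).
\end{proof}

Throughout \S\S2--5, $W$ is an infinite dimensional space with a bimonotone
shrinking FDD, and $X$ is a closed subspace of $W$. We fix $\theta$ such that
$1/\theta$ is an integer not less than $4$, and put
\[
M=\frac{1}{1-\theta}\leq\frac{4}{3},\qquad N=\frac{20}{\theta}.
\]

\section{A lifting of functionals}

For $\varphi\in W^{*}$, write $\varphi_{E}=P_{E}^{*}\varphi$ and
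$\varphi_{n}=\varphi_{\{n\}}$. By bimonotonicity,
$\|\varphi_{E}\|=\nu(\varphi,E)$ for finite intervals $E$. For each $n$, choose
a discrete additive subgroup $\Lambda_{n}$ of the finite dimensional space
$P_{\{n\}}^{*}W^{*}$ that is $2^{-n-2}$-dense in it. Let $D$ be the set of
finitely supported $\varphi\in B_{W^{*}}$ with $\varphi_{n}\in\Lambda_{n}$ for
all $n$. Each finitely supported functional of norm $1/2$ is within $1/4$ of an
element of $D$. Hence
\begin{equation}\label{norming}
\sup_{\varphi\in D}|\varphi(w)|\geq\tfrac14\|w\|,\qquad w\in W.
\end{equation}

Given $\varphi\in D$, start from $c=0$, pass to the least $n>c$ for which
$\|\varphi_{(c,n]}\|>\theta$, and repeat with $n$ in place of $c$ for as long
as possible. The positive integers so obtained are the \emph{cuts} of
$\varphi$. They lie in $\supp\varphi$, and the cuts of $\varphi_{[1,n]}$ are
the cuts of $\varphi$ that do not exceed $n$. Let $\Delta_{n}^{0}$ be the set
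of $\varphi\in D$ that are supported in $[1,n]$ and have $n$ as a cut. These
sets are finite and pairwise disjoint. Put
$\Gamma^{0}=\bigcup_{n}\Delta_{n}^{0}$. The unit vectors of
$\ell^{1}(\Gamma^{0})$ are denoted by $e_{\gamma}^{*}$, and we agree that
$e_{0}^{*}=0$.

If $c$ is the last cut of $\varphi\in D$ ($c=0$ if there is none), set
\[
H\varphi=\varphi_{[1,c]}\in\Gamma^{0}\cup\{0\},\qquad
R\varphi=\theta^{-1}\varphi_{(c,\infty)}.
\]
Then $R\varphi\in D$, because $\|\varphi_{(c,\infty)}\|\leq\theta$ and
$1/\theta$ is an integer. The functional $\theta^{m}R^{m}\varphi$ is a tail of
$\varphi$ of norm at most $\theta^{m}$. As $\varphi$ has only finitely many
tails, $R^{m}\varphi=0$ for large $m$. Thus
\begin{equation}\label{expansion}
\varphi=\sum_{m\geq0}\theta^{m}HR^{m}\varphi
\end{equation}
is a finite sum, and we may define
\[
\sigma(\varphi)=\sum_{m\geq0}\theta^{m}e_{HR^{m}\varphi}^{*}
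\in\ell^{1}(\Gamma^{0}).
\]
Note that $\sigma(\gamma)=e_{\gamma}^{*}$ for $\gamma\in\Gamma^{0}$, and that
\begin{equation}\label{recursion}
\sigma(\varphi)=e_{H\varphi}^{*}+\theta\sigma(R\varphi).
\end{equation}
A functional of norm at most $\theta$ has no cuts. Therefore, for all $m\geq0$,
\begin{equation}\label{small}
\|\sigma(\varphi)\|_{1}\leq M\theta^{m}\quad\text{if }\|\varphi\|\leq\theta^{m}.
\end{equation}
For a finite interval $E=(k,n]$, let
\[
\sigma_{E}(\varphi)=\sigma(\varphi_{[1,n]})-\sigma(\varphi_{[1,k]}).
\]
Finally, for $\gamma\in\Delta_{n}^{0}$, define
$d_{\gamma}^{*}=\sigma_{\{n\}}(\gamma)=e_{\gamma}^{*}-\sigma(\gamma_{[1,n)})$.

\begin{lemma}\label{rescale}
Suppose that a nonempty finite interval $I$ contains no cut of $\varphi\in D$.
Let $c$ be the last cut of $\varphi$ preceding $I$ ($c=0$ if there is none),
and let $\psi=\theta^{-1}\varphi_{(c,\max I]}$. Then $\psi\in D$ and
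$\sigma_{E}(\varphi)=\theta\sigma_{E}(\psi)$ for every interval $E\subseteq I$.
\end{lemma}

\begin{proof}
If $c\leq n\leq\max I$, then $H(\varphi_{[1,n]})=\varphi_{[1,c]}$ and
$R(\varphi_{[1,n]})=\psi_{[1,n]}$. In particular $\psi\in D$. Apply
(\ref{recursion}) for two values of $n$ and subtract.
\end{proof}

\begin{lemma}\label{increment}
For every $\varphi\in D$ and $n\in\N$, the vector $\sigma_{\{n\}}(\varphi)$
lies in the linear span of $\{d_{\gamma}^{*}:\gamma\in\Delta_{n}^{0}\}$.
\end{lemma}

\begin{proof}
The vector is $0$ if $\varphi_{n}=0$. If $n$ is a cut of $\varphi$, it is
$d_{\gamma}^{*}$ with $\gamma=\varphi_{[1,n]}$. In the remaining case, Lemma
\ref{rescale} gives $\psi\in D$ with
$\sigma_{\{n\}}(\varphi)=\theta\sigma_{\{n\}}(\psi)$ and
$\psi_{n}=\varphi_{n}/\theta\neq0$. Repeat the argument with $\psi$. Since the
coordinates of elements of $D$ have norm at most $1$, after finitely many steps
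we reach a functional having $n$ as a cut.
\end{proof}

The next result says that, apart from a bounded number of jumps, the lifting
varies little on any interval on which $\varphi$ is small.

\begin{proposition}\label{key}
Let $\varphi\in D$, let $m\geq0$, and let $I$ be a finite interval with
$\|\varphi_{I}\|\leq\theta^{m}$. There is a set $T\subseteq I$ with $|T|\leq m$
such that
\[
\|\sigma_{E}(\varphi)\|_{1}\leq2M\theta^{m}
\]
for every interval $E\subseteq I\setminus T$.
\end{proposition}

\begin{proof}
We use induction on $m$. For $m=0$, take $T=\emptyset$ and apply (\ref{small}).
Let $m\geq1$, and suppose first that $I$ is nonempty and contains no cut of
$\varphi$. The functional $\psi$ of Lemma \ref{rescale} satisfies
$\|\psi_{I}\|\leq\theta^{m-1}$. The inductive hypothesis, applied to $\psi$,
yields a set $T$ with the required property and with $|T|\leq m-1$.

Now suppose that $I$ contains a cut, and let $n$ be the first one. Put
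$I_{1}=I\cap[1,n)$ and $I_{2}=I\cap(n,\infty)$. By the case just treated, there
is a suitable set $T_{1}$ for $I_{1}$ with $|T_{1}|\leq m-1$. If $I_{2}$ is
nonempty, it contains no cut, since $\|\varphi_{I_{2}}\|\leq\theta$. Lemma
\ref{rescale} applies to $I_{2}$ with $c=n$ and
$\psi=\theta^{-1}\varphi_{I_{2}}$. This time $\psi$ itself, and hence each
$\psi_{[1,k]}$, has norm at most $\theta^{m-1}$. By (\ref{small}),
\[
\|\sigma_{E}(\varphi)\|_{1}=\theta\|\sigma_{E}(\psi)\|_{1}\leq2M\theta^{m}
\]
for every interval $E\subseteq I_{2}$. Take $T=T_{1}\cup\{n\}$.
\end{proof}

\section{Construction of the space}

We define finite sets $\Delta_{n}^{1}$, disjoint from $\Gamma^{0}$, by
recursion on $n$. The elements of $\Delta_{n}=\Delta_{n}^{0}\cup\Delta_{n}^{1}$
are said to have \emph{rank} $n$, and
$\Gamma_{n}=\Delta_{1}\cup\dots\cup\Delta_{n}$, with $\Gamma_{0}=\emptyset$.
Each $\gamma\in\Delta_{n}^{1}$ will be given an \emph{age} in $\{1,\dots,N\}$
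and a vector
\[
d_{\gamma}^{*}\in e_{\gamma}^{*}+\ell^{1}(\Gamma_{n-1}).
\]
The vectors $d_{\gamma}^{*}$, $\gamma\in\Delta_{n}^{0}$, are already of this
form. Thus $(d_{\gamma}^{*})_{\gamma\in\Gamma_{n}}$ will be a linear basis of
$\ell^{1}(\Gamma_{n})$. At every stage, $P_{E}^{*}$ denotes the projection that
retains the vectors $d_{\gamma}^{*}$ of rank in $E$ and annihilates the others,
and $Q$ denotes the linear map into $W^{*}$ determined by
\[
Qe_{\gamma}^{*}=\gamma\quad(\gamma\in\Gamma^{0}),\qquad
Qd_{\gamma}^{*}=0\quad(\gamma\notin\Gamma^{0}).
\]

Suppose that $\Gamma_{n-1}$ has been constructed. For $0\leq k<n$, let
\[
A_{k,n}=\bigl\{b^{*}\in\ell^{1}(\Gamma_{n-1}):\|b^{*}\|_{1}\leq1,\
P_{[1,k]}^{*}b^{*}=0,\ \|(Qb^{*})|_{X}\|\leq2^{-k}\bigr\},
\]
and choose a finite $2^{-n}$-net $B_{k,n}\subseteq A_{k,n}$. Let
$\Delta_{n}^{1}$ consist of all tuples $\gamma=(n,k,\xi,b^{*})$, where
$0\leq k<n$, $b^{*}\in B_{k,n}$, and $\xi$ is either $0$ or an element of
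$\Delta_{1}^{1}\cup\dots\cup\Delta_{k}^{1}$ of age less than $N$. The age of
$\gamma$ is $1$ if $\xi=0$, and is one more than the age of $\xi$ otherwise.
Set
\[
d_{\gamma}^{*}=e_{\gamma}^{*}-e_{\xi}^{*}-\theta b^{*}.
\]
This completes the recursion. Put $\Gamma^{1}=\bigcup_{n}\Delta_{n}^{1}$ and
$\Gamma=\Gamma^{0}\cup\Gamma^{1}$.

If $\gamma\in\Gamma^{1}$ has age $a$, then unwinding the definition gives
elements $\xi_{i}=(p_{i},k_{i},\xi_{i-1},b_{i}^{*})$, with $\xi_{0}=0$ and
$\xi_{a}=\gamma$, such that
\begin{equation}\label{analysis}
e_{\gamma}^{*}=\sum_{i=1}^{a}(\theta b_{i}^{*}+d_{\xi_{i}}^{*}),\qquad
k_{1}<p_{1}\leq k_{2}<p_{2}\leq\dots\leq k_{a}<p_{a}.
\end{equation}
Here $b_{i}^{*}=P_{(k_{i},p_{i})}^{*}b_{i}^{*}$. On the other hand,
$\sigma(\varphi)=\sum_{n}\sigma_{\{n\}}(\varphi)$ for $\varphi\in D$, so Lemma
\ref{increment} shows that
\begin{equation}\label{commute}
P_{E}^{*}\sigma(\varphi)=\sigma_{E}(\varphi)
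\end{equation}
for finite intervals $E$. By (\ref{expansion}), $Q\sigma(\varphi)=\varphi$.
Hence $Qd_{\gamma}^{*}=\gamma_{n}$ for $\gamma\in\Delta_{n}^{0}$, and it
follows that $QP_{E}^{*}f=(Qf)_{E}$ for all $f\in c_{00}(\Gamma)$ and all
intervals $E$.

\begin{lemma}\label{bounded}
$\|P_{[1,m]}^{*}e_{\gamma}^{*}\|_{1}\leq M$ for all $m\in\N$ and
$\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
For $\gamma\in\Gamma^{0}$, the vector in question is $\sigma(\gamma_{[1,m]})$,
and (\ref{small}) applies. For $\gamma=(n,k,\xi,b^{*})$, we argue by induction
on the rank. The vector equals $e_{\gamma}^{*}$ if $m\geq n$, and
$P_{[1,m]}^{*}e_{\xi}^{*}$ if $m\leq k$. If $k<m<n$, it equals
$e_{\xi}^{*}+\theta P_{[1,m]}^{*}b^{*}$, which has norm at most
$1+\theta M=M$.
\end{proof}

Thus $P_{[1,m]}^{*}$ extends to a projection of $\ell^{1}(\Gamma)$ onto
$\ell^{1}(\Gamma_{m})$ of norm at most $M$. Let $P_{[1,m]}$ be its adjoint on
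$\ell^{\infty}(\Gamma)$, let $Y_{m}$ be the range of $P_{[1,m]}$, and define
\[
Y=\overline{\bigcup_{m}Y_{m}}\subseteq\ell^{\infty}(\Gamma).
\]
The projections $P_{[1,m]}$ determine an FDD of $Y$. For
$y\in\ell^{\infty}(\Gamma)$, the function $P_{[1,m]}y$ agrees with $y$ on
$\Gamma_{m}$ and has norm at most $M\max_{\Gamma_{m}}|y|$. So restriction is an
$M$-isomorphism of $Y_{m}$ onto $\ell^{\infty}(\Gamma_{m})$. Consequently, $Y$
is an $\cL_{\infty,M}$-space and
\begin{equation}\label{dual}
\|f\|_{Y^{*}}\leq\|f\|_{1}\leq M\|f\|_{Y^{*}},\qquad f\in\ell^{1}(\Gamma).
\end{equation}
In this way, $\ell^{1}(\Gamma)$ is identified with the closed span of the dual
decomposition. It is all of $Y^{*}$ when the FDD is shrinking.

\begin{proposition}\label{embedding}
The formula $Jx(\gamma)=(Qe_{\gamma}^{*})(x)$ defines an operator $J:X\to Y$
such that $\|x\|/(4M)\leq\|Jx\|\leq\|x\|$ for all $x\in X$.
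\end{proposition}

\begin{proof}
Let $x\in X$ have norm $1$. If $\gamma\in\Gamma^{0}$, then
$|Jx(\gamma)|=|\gamma(x)|\leq1$. If $\gamma\in\Gamma^{1}$, then
(\ref{analysis}) gives $|Jx(\gamma)|\leq\theta\sum_{i}2^{-k_{i}}\leq2\theta$.
Hence $\|Jx\|\leq1$. Since $\sigma(\varphi)(Jx)=\varphi(x)$ for
$\varphi\in D$, the lower estimate follows from (\ref{norming}) and
(\ref{small}).

It remains to show that $y_{m}=Jx-P_{[1,m]}Jx$ tends to $0$ in
$\ell^{\infty}(\Gamma)$. For $\gamma\in\Gamma^{0}$, we have
$y_{m}(\gamma)=\gamma(P_{(m,\infty)}x)$. For $\gamma\in\Gamma^{1}$,
\[
y_{m}(\gamma)=\theta\sum_{i=1}^{a}\bigl(QP_{(m,\infty)}^{*}b_{i}^{*}\bigr)(x).
\]
The $i$th summand vanishes if $p_{i}\leq m$, and has modulus at most
$2^{-k_{i}}$ if $k_{i}\geq m$. There is at most one $i$ with $k_{i}<m<p_{i}$,
and for it the summand equals $b_{i}^{*}(y_{m})$. Therefore
\[
\|y_{m}\|\leq\|P_{(m,\infty)}x\|+2^{-m}+\theta\|y_{m}\|,
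\]
which implies that $\|y_{m}\|\to0$.
\end{proof}

\section{An upper bound on the Szlenk index}

\begin{theorem}\label{index}
If $\Sz(W)\leq\omega^{\alpha}$, where $1\leq\alpha<\omega_{1}$, then the FDD of
$Y$ is shrinking and $\Sz(Y)\leq\omega^{\alpha}$.
\end{theorem}

The two kinds of coordinates are treated separately. In the next two lemmas,
$(y_{j})_{j=1}^{r}$ is a sequence in $Y$ adapted to $n_{1}<\dots<n_{r+1}$, and
$E_{j}=[n_{j},n_{j+1})$.

\begin{lemma}\label{old}
If $\gamma\in\Gamma^{0}$ and $m\geq0$, then
$\{n_{j}:|y_{j}(\gamma)|>2M\theta^{m}\}$ is a union of $m+1$ members of
$\cG_{\theta^{m}}(W)$.
\end{lemma}

\begin{proof}
Let $j(1)<\dots<j(s)$ be the indices for which $|y_{j}(\gamma)|>2M\theta^{m}$.
By (\ref{commute}), $y_{j}(\gamma)=\sigma_{E_{j}}(\gamma)(y_{j})$. Hence
$\|\sigma_{E_{j(i)}}(\gamma)\|_{1}>2M\theta^{m}$ for all $i$. If
$i+m+1\leq s$, then the interval $I=[n_{j(i)},n_{j(i+m+1)})$ contains the
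disjoint intervals $E_{j(i)},\dots,E_{j(i+m)}$. Any set of at most $m$ points
misses one of them. Proposition \ref{key} therefore forces
$\|\gamma_{I}\|>\theta^{m}$. Thus, for each residue $t$ modulo $m+1$, the
functional $\gamma\in B_{W^{*}}$ is a witness for
$\{n_{j(i)}:i\equiv t\}$, with $\delta=\theta^{m}$.
\end{proof}

\begin{lemma}\label{new}
If $\gamma\in\Gamma^{1}$, there are pairwise disjoint, possibly empty, sets
$I_{1},\dots,I_{N}\subseteq\{1,\dots,r\}$ such that, for all scalars $(a_{j})$,
\[
\Bigl|\sum_{j=1}^{r}a_{j}y_{j}(\gamma)\Bigr|\leq2N\max_{j}|a_{j}|
+\theta\sum_{i=1}^{N}\Bigl\|\sum_{j\in I_{i}}a_{j}y_{j}\Bigr\|.
\]
\end{lemma}

\begin{proof}
In the notation of (\ref{analysis}), let
$I_{i}=\{j:E_{j}\subseteq(k_{i},p_{i})\}$ for $i\leq a$, and let
$I_{i}=\emptyset$ for $i>a$. If $j\in I_{i}$, then
$y_{j}(\gamma)=\theta b_{i}^{*}(y_{j})$. At most $2N$ of the intervals $E_{j}$
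contain one of the points $k_{i},p_{i}$, and for these we use
$|y_{j}(\gamma)|\leq1$. Every other $E_{j}$ is disjoint from
$\bigcup_{i}(k_{i},p_{i}]$, so that $y_{j}(\gamma)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{index}]
We verify condition (c) of Proposition \ref{criterion} for $Y$. Inequality
(\ref{est}) is trivial for $\varepsilon=1$, so it is enough to pass from
$\varepsilon$ to $\theta\varepsilon$. Assume that (\ref{est}) holds in $Y$ with
$\varepsilon$, $C$ and an $\alpha$-small family $\cF$. Choose $m$ with
$2M\theta^{m}\leq\theta\varepsilon$, and let
$\mathcal{H}=\cF\cup\cG_{\theta^{m}}(W)$. This family contains the singletons,
and it is $\alpha$-small by Proposition \ref{criterion} applied to $W$.

Let $(y_{j})_{j=1}^{r}$ be adapted to $n_{1}<\dots<n_{r+1}$, and put
$y=\sum a_{j}y_{j}$ and $u=\sum a_{j}e_{n_{j}}$. For $\gamma\in\Gamma^{0}$,
Lemma \ref{old} gives
\[
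|y(\gamma)|\leq\theta\varepsilon\sum_{j}|a_{j}|+(m+1)\|u\|_{\mathcal{H}}.
\]
For $\gamma\in\Gamma^{1}$, apply (\ref{est}) to each of the $N$ sums in Lemma
\ref{new}. As the sets $I_{i}$ are disjoint,
\[
|y(\gamma)|\leq\theta\varepsilon\sum_{j}|a_{j}|
+(2N+\theta NC)\|u\|_{\mathcal{H}}.
\]
Taking the supremum over $\gamma\in\Gamma$, we obtain (\ref{est}) with
$\theta\varepsilon$, the family $\mathcal{H}$, and the constant
$\max\{m+1,2N+\theta NC\}$.
\end{proof}

When $\alpha=1$, the same lemmas give quantitative information. An FDD
satisfies an \emph{upper $\ell^{p}$ estimate} if there is $K<\infty$ such that
$\|\sum a_{j}z_{j}\|\leq K(\sum|a_{j}|^{p})^{1/p}$ for all adapted sequences
$(z_{j})$ and all scalars $(a_{j})$. We write $p'$ for the exponent conjugate
to $p$.

\begin{proposition}\label{power}
Let $1<p<\infty$. Suppose that the FDD of $W$ satisfies an upper $\ell^{p}$
estimate and that $\theta N^{1/p'}\leq1$. Then the FDD of $Y$ satisfies an
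upper $\ell^{q}$ estimate for every $1<q<p$.
\end{proposition}

\begin{proof}
Let $K$ be the constant for $W$. If a member of $\cG_{\delta}(W)$ has $s+1$
elements, then $\delta s\leq Ks^{1/p}$, so $s\leq(K/\delta)^{p'}$. Let
$(y_{j})$ be an adapted sequence in $Y$ and let $\gamma\in\Gamma^{0}$. By Lemma
\ref{old},
\[
\sum_{j}|y_{j}(\gamma)|^{q'}\leq\sum_{m=1}^{\infty}(2M\theta^{m-1})^{q'}(m+1)
\bigl(1+K^{p'}\theta^{-mp'}\bigr).
\]
The series converges because $q'>p'$; call its sum $C^{q'}$. Let $K_{r}\leq r$
be the best constant in the upper $\ell^{q}$ estimate for adapted sequences of
length $r$ in $Y$. Lemma \ref{new} and H\"older's inequality give
\[
K_{r}\leq\max\{C,\ 2N+\theta N^{1/q'}K_{r}\}.
\]
Since $\theta N^{1/q'}<1$, the sequence $(K_{r})$ is bounded.
\end{proof}

\section{The quotient}

Let $V=Y/JX$. As $W^{*}$ is separable, Theorem \ref{index} applies for some
$\alpha$. Thus $Y^{*}=\ell^{1}(\Gamma)$, and we identify $V^{*}$ with the
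annihilator of $JX$ in $Y^{*}$. Note that $d_{\xi}^{*}\in V^{*}$ and
$\|d_{\xi}^{*}\|_{1}\leq3$ for all $\xi\in\Gamma^{1}$.

\begin{theorem}\label{quotient}
Every normalized weakly null basic sequence in $V$ has a boundedly complete
subsequence. Consequently, $V$ is somewhat reflexive.
\end{theorem}

We need to truncate elements of $V^{*}$ while staying close to $V^{*}$. The
following lemma is a form of a blocking argument of Johnson \cite{J}.

\begin{lemma}\label{gap}
For every $m\in\N$, there are $n>m$ and a finite set $G\subseteq B_{V^{*}}$
with the following property. For each $f\in B_{V^{*}}$, there are $t\in(m,n)$
and $g\in G$ such that $\|P_{[1,t]}^{*}f-g\|_{1}<2^{-m}$.
\end{lemma}

\begin{proof}
For each $g\in B_{V^{*}}$, choose $t(g)>m$ with
$\|P_{[1,t(g)]}^{*}g-g\|_{1}<2^{-m}$. The set
$\{f:\|P_{[1,t(g)]}^{*}f-g\|_{1}<2^{-m}\}$ is a weak$^{*}$ open neighborhood of
$g$. Finitely many of these sets cover $B_{V^{*}}$. Let $G$ consist of the
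corresponding points $g$, and take $n>\max_{g\in G}t(g)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{quotient}]
Choose recursively integers $1\leq m_{1}<n_{1}<m_{2}<n_{2}<\cdots$, finite sets
$G_{j}$, a subsequence $(v_{j})$ of the given sequence, and representatives
$y_{j}\in Y$ of $v_{j}$ with $\|y_{j}\|\leq2$, so that
\begin{enumerate}
\item[(i)] $\|y_{l}-P_{[1,t]}y_{l}\|\leq2^{-j}$ whenever $l<j$ and
$t\geq m_{j}$;
\item[(ii)] $n_{j}$ and $G_{j}$ are given by Lemma \ref{gap} for $m=m_{j}$;
\item[(iii)] $|g(v_{j})|\leq2^{-j}$ whenever $l\leq j$ and
$g\in G_{l}\cup\{d_{\xi}^{*}:\xi\in\Delta_{n_{l}}^{1}\}$.
\end{enumerate}
Suppose that the series $\sum a_{l}v_{l}$ has bounded partial sums. We must
show that it converges, and we may assume that $|a_{l}|\leq1$ for all $l$. For
a finite interval $I$, write $u_{I}=\sum_{l\in I}a_{l}v_{l}$. Put
$\tau_{j}=3j2^{-j}$; this is a nonincreasing null sequence.

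We first record two estimates. Let $f\in B_{V^{*}}$, and let
$t\in(m_{j},n_{j})$ and $g\in G_{j}$ be associated with $f$ by (ii). For $l<j$,
\[
|g(v_{l})-f(v_{l})|\leq\|g-P_{[1,t]}^{*}f\|_{1}\|y_{l}\|
+\|y_{l}-P_{[1,t]}y_{l}\|\leq3\cdot2^{-j},
\]
while $|g(v_{l})|\leq2^{-l}$ for $l\geq j$. Hence, for every finite interval
$I$,
\begin{equation}\label{g}
|g(u_{I})-f(u_{I\cap[1,j)})|\leq\tau_{j}.
\end{equation}
If $\xi\in\Delta_{n_{j}}^{1}$ and $l<j$, then
$|d_{\xi}^{*}(v_{l})|=|d_{\xi}^{*}(y_{l}-P_{[1,m_{j}]}y_{l})|\leq3\cdot2^{-j}$.
Together with (iii), this gives
\begin{equation}\label{d}
|d_{\xi}^{*}(u_{I})|\leq\tau_{j},\qquad\xi\in\Delta_{n_{j}}^{1}.
\end{equation}

Let $\rho_{j}=\sup\{\|u_{I}\|:I\subseteq[j,\infty)\}$. These numbers decrease
to a finite limit $\rho$, and our task is to prove that $\rho=0$. Suppose that
$\rho>0$, and fix $j$. Choose
\[
j\leq j_{1}<j_{1}'<j_{2}<j_{2}'<\dots<j_{N}<j_{N}'
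\]
and $f_{i}\in B_{V^{*}}$ such that $f_{i}(u_{[j_{i},j_{i}')})>\rho/2$ for
$1\leq i\leq N$. Let $(t_{i},g_{i})$ and $(t_{i}',g_{i}')$ be associated with
$f_{i}$ by (ii) at the stages $j_{i}$ and $j_{i}'$ respectively. Set
\[
k_{i}=m_{j_{i}},\qquad p_{i}=n_{j_{i}'},\qquad
c_{i}^{*}=\tfrac14P_{(t_{i},t_{i}']}^{*}f_{i}.
\]
Then $k_{i}<t_{i}<t_{i}'<p_{i}$. By Lemma \ref{bounded} and (\ref{dual}),
$\|c_{i}^{*}\|_{1}\leq M^{2}/2\leq1$. Moreover,
\[
\bigl\|c_{i}^{*}-\tfrac14(g_{i}'-g_{i})\bigr\|_{1}\leq2^{-k_{i}}.
\]
Since $g_{i}$ and $g_{i}'$ annihilate $JX$, it follows that
$|(Qc_{i}^{*})(x)|=|c_{i}^{*}(Jx)|\leq2^{-k_{i}}\|x\|$ for $x\in X$. Thus
$c_{i}^{*}\in A_{k_{i},p_{i}}$. Pick $b_{i}^{*}\in B_{k_{i},p_{i}}$ with
$\|b_{i}^{*}-c_{i}^{*}\|_{1}\leq2^{-p_{i}}$.

As $p_{i}<k_{i+1}$ for $i<N$, we may define elements of $\Gamma^{1}$ by
$\xi_{i}=(p_{i},k_{i},\xi_{i-1},b_{i}^{*})$, $1\leq i\leq N$, where
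$\xi_{0}=0$. The functional
\[
h=\sum_{i=1}^{N}\Bigl(\frac{\theta}{4}(g_{i}'-g_{i})+d_{\xi_{i}}^{*}\Bigr)
\]
belongs to $V^{*}$. By (\ref{analysis}),
$\|h-e_{\xi_{N}}^{*}\|_{1}\leq\theta\sum_{i}(2^{-k_{i}}+2^{-p_{i}})\leq1$, so
$\|h\|\leq2$. Evaluating $h$ at $u_{[j_{1},j_{N}')}$ and using (\ref{g}) and
(\ref{d}), we find that
\[
2\rho_{j}\geq h(u_{[j_{1},j_{N}')})\geq
\frac{\theta}{4}\sum_{i=1}^{N}f_{i}(u_{[j_{i},j_{i}')})-2N\tau_{j}
\geq\frac{\theta N}{8}\rho-2N\tau_{j}.
\]
Recall that $\theta N=20$. Letting $j\to\infty$ gives $2\rho\geq5\rho/2$, a
contradiction. This proves the first assertion.

An infinite dimensional closed subspace of $V$ has separable dual. It therefore
contains a normalized shrinking basic sequence
\cite[Proposition 1.b.13]{LTz}. Such a sequence is weakly null, so it has a
subsequence that is both shrinking and boundedly complete. By James' theorem,
the closed span of this subsequence is reflexive.
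\end{proof}

\section{Prescribing the index}

\begin{theorem}\label{main}
Let $X$ be an infinite dimensional Banach space with separable dual and let
$\lambda>1$. There are an $\cL_{\infty,\lambda}$-space $Y$ and an isomorphic
embedding $J:X\to Y$ such that
\begin{enumerate}
\item $Y^{*}$ is $\lambda$-isomorphic to $\ell^{1}$;
\item $\Sz(Y)=\Sz(X)$;
\item $Y/JX$ is somewhat reflexive.
\end{enumerate}
If $X$ does not contain $c_{0}$, then neither does $Y$. If $X$ is somewhat
reflexive, then so is $Y$.
\end{theorem}

\begin{proof}
By the main theorem of \cite{Sc}, $X$ embeds into a space $W$ with a shrinking
basis such that $\Sz(W)=\Sz(X)$. Renorm $W$ so that the basis is bimonotone,
and carry out the construction of \S3 with $\theta$ so small that
$M\leq\lambda$. Proposition \ref{embedding} and Theorem \ref{index} give
\[
\Sz(X)\leq\Sz(Y)\leq\Sz(W)=\Sz(X).
\]
The FDD of $Y$ is shrinking, so the assertion about $Y^{*}$ follows from
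(\ref{dual}). The assertion about $Y/JX$ is Theorem \ref{quotient}.

Let $Z$ be an infinite dimensional closed subspace of $Y$. If the quotient map
onto $Y/JX$ is an isomorphism on some infinite dimensional subspace of $Z$,
then $Z$ contains an infinite dimensional reflexive subspace. Otherwise, $Z$
contains a normalized basic sequence whose distance from $JX$ tends to $0$. By
a small perturbation, a subsequence spans a space that embeds into $X$. The
last two assertions follow, since every infinite dimensional closed subspace of
$c_{0}$ contains a copy of $c_{0}$.
\end{proof}

A space whose dual has a basis has a shrinking basis \cite{JRZ}. Hence Theorem
\ref{main} shows in particular that the superspace in Zippin's theorem can be
chosen to preserve the Szlenk index and the absence of $c_{0}$ simultaneously.
These were obtained separately in \cite{Sc} and \cite{FOS}. One cannot take
$\lambda=1$, because every isometric predual of $\ell^{1}$ contains $c_{0}$
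\cite{Z1}.

We can now decide Alspach's question at each countable ordinal. Two known
results are needed. For $1\leq\alpha<\omega_{1}$, Causey
\cite[Theorem 1.5]{C} proved that $\omega^{\alpha}$ is the Szlenk index of a
separable Banach space if and only if $\alpha\neq\omega^{\xi}$ for every
(nonzero) limit ordinal $\xi$. Causey and Lancien \cite[Theorem 1.3]{CL} showed
that the space can then be taken to be reflexive.

\begin{corollary}\label{values}
For $1\leq\alpha<\omega_{1}$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\alpha\neq\omega^{\xi}$ for every limit ordinal $\xi$.
\item[(b)] Some separable $\cL_{\infty}$-space has Szlenk index
$\omega^{\alpha}$.
\item[(c)] Some separable $\cL_{\infty}$-space not containing $c_{0}$ has
Szlenk index $\omega^{\alpha}$.
\item[(d)] For every $\lambda>1$, there is a somewhat reflexive
$\cL_{\infty,\lambda}$-space of Szlenk index $\omega^{\alpha}$ whose dual is
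$\lambda$-isomorphic to $\ell^{1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Clearly (d)$\Rightarrow$(c)$\Rightarrow$(b), and (b)$\Rightarrow$(a) by
Causey's theorem. If (a) holds, apply Theorem \ref{main} to a separable
reflexive space of Szlenk index $\omega^{\alpha}$ to obtain (d).
\end{proof}

Our last statement concerns the index $\omega$. By \cite[Theorem 1.1]{FOSZ},
its hypothesis is satisfied by every space with separable dual that has upper
$\ell^{p}$ tree estimates. Separable spaces with modulus of smoothness of power
type $p$ are of this kind (see \cite{OS}).

\begin{corollary}
Let $1<p<\infty$, and let $X$ be an infinite dimensional space that embeds into
a space with an FDD satisfying an upper $\ell^{p}$ estimate. Then the space $Y$
in Theorem \ref{main} may be chosen to have an FDD satisfying an upper
$\ell^{q}$ estimate for every $1<q<p$.
\end{corollary}

\begin{proof}
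Let $W$ be the given superspace, renormed so that its FDD is bimonotone. The
members of $\cG_{\delta}(W)$ have bounded cardinality for each $\delta>0$. By
Proposition \ref{criterion}, the FDD is shrinking and $\Sz(W)=\omega=\Sz(X)$.
Use this $W$ in the proof of Theorem \ref{main}, taking $\theta$ small enough
that, in addition, $\theta N^{1/p'}=20^{1/p'}\theta^{1/p}\leq1$. Then
Proposition \ref{power} applies.
\end{proof}

\end{document}
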